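\documentclass[aps,reprint,prx,floatfix,nobibnotes]{revtex4-2}

\usepackage{physics}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}
\usepackage{times}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Optimal Wigner tomography of bosonic fields from quantum phase estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wigner tomography by quantum phase estimation displaces a bosonic field and reads its photon number into $M$ qubits, but the usual reconstruction keeps only the parity bit. Here we show that each of the remaining bits halves the number of copies required, up to an overall constant, until the register reaches the dimension of the state. For an arbitrary state on $N$ Fock levels, random displacements and a closed-form estimator give the Wigner function with root-mean-square error $\varepsilon$ at every point of phase space from $O[N^2/(\min\{2^M,N\}\,\varepsilon^2)]$ copies. We prove that no protocol extracting $M$ bits from each copy does better, even with universal control and adaptive settings. Parity readout therefore needs of order $N^2/\varepsilon^2$ copies, whereas a register of $\lceil\log_2N\rceil$ qubits needs of order $N/\varepsilon^2$, which is optimal among all single-copy measurements. We also bound the largest error over phase space and show that the gain tolerates calibrated register noise. The only operations applied to the field are one displacement and one dispersive interaction, no longer than that of a parity measurement.
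\end{abstract}

\maketitle

\section{Introduction}

The Wigner function is the standard description of a nonclassical oscillator state in the laboratory. Its value at a phase-space point is twice the mean photon-number parity of the field displaced from that point to the origin~\cite{Cahill1969,Lutterbach1997}. This relation underlies state reconstructions in trapped ions~\cite{Leibfried1996}, cavity quantum electrodynamics (cavity-QED)~\cite{Deleglise2008}, and superconducting circuits~\cite{Vlastakis2013}. It also fixes their cost, because every point consumes its own batch of copies. A state on $N$ Fock levels occupies an area of order $N$ and can display structure on areas of order $1/N$, so a complete scan has of order $N^2$ points.

Detectors that return more than the parity have long been considered for this task. Inversion formulas for displaced photon counting date from the 1990s~\cite{Wallentowitz1996,Banaszek1996,Mancini1997}, and circuit-QED experiments now read several binary digits of the photon number in one shot~\cite{Curtis2021,Dassonneville2020}. Recently, Santos \emph{et al.}~\cite{Santos2026} proposed quantum phase estimation (QPE) with $M$ dispersively coupled qubits as a common readout for nondestructive monitoring and Wigner tomography. Their reconstruction averages $(-1)^y$ over the register outcomes $y$ and uses about $4/\varepsilon^2$ copies per point for a standard deviation $\varepsilon$. Only the last bit of $y$ enters this average, and they accordingly claim no advantage over parity readout.

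However, the statistical value of the other bits is understood only in part. Shen \emph{et al.}~\cite{Shen2016} optimized the displacements for photon counting through the condition number of the sensing map and found numerically that it outperforms parity tomography; optimized counting has since been implemented~\cite{Krisnanda2024}. Rigorous guarantees for general states come from continuous-variable classical shadows~\cite{Gandhari2024,Becker2024}. There, the bound of Gandhari \emph{et al.}~\cite{Gandhari2024} for the density matrix, $O(N^4\log N)$, is the same for counting and for parity, since their best estimator again depends on the parity alone. Xu~\cite{Xu2026} has proved a separation for a family with one unknown parameter, the coherence of a dephased state $(\ket0+\ket n)/\sqrt2$ with known $n$. In that problem, displaced parity needs $\Theta(n^{1/2})$ copies and counting up to $n/4$ photons needs $\Theta[(n/\log n)^{1/4}]$.

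More is known when arbitrary unitary control is allowed. Classical shadows based on random unitaries of the $N$-dimensional space~\cite{Huang2020} estimate every displaced parity with variance $O(N)$. The dependence of density-matrix tomography on the number of measurement outcomes has also been determined~\cite{Lowe2022,Acharya2025}, with upper bounds that rely on structures such as mutually unbiased bases. In an oscillator, such measurements have to be synthesized from sequences of nonlinear gates. This raises the question studied here: how much of their efficiency is available from a displacement followed by a QPE readout, and how does it depend on the register size?

We find that, for Wigner tomography, all of it is available up to a constant factor, at every register size. The number of copies is
\begin{equation}
S=\Theta\!\left(\frac{N^2}{\min\{2^M,N\}\,\varepsilon^2}\right).
\label{eq:headline}
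\end{equation}
The upper bound uses the circuit of Ref.~\cite{Santos2026} with a different choice of displacements and a different estimator. The lower bound holds for all adaptive protocols that obtain $M$ bits from each copy. The key observation is that one QPE outcome measures $2^M$ commuting phase-space rotations, of which the parity is one. A rotation by a different angle also determines the Wigner function, and we prove that the resulting estimates are sufficiently uncorrelated, for every state, that averaging them reduces the variance in proportion to their number, up to about $N$ angles.

Section~\ref{sec:model} specifies the readout and the accuracy criteria, and Sec.~\ref{sec:protocol} constructs the estimator. Section~\ref{sec:tomography} gives its performance, Sec.~\ref{sec:optimality} the matching lower bounds, and Sec.~\ref{sec:noise} the effect of register errors. Section~\ref{sec:conclusion} discusses the scope of the results. The Appendices contain the derivations.

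\section{Physical model}\label{sec:model}

We consider a mode with number operator $\hat n=\hat a^\dagger\hat a$ in an unknown state $\rho$, pure or mixed, supported on $\ket0,\dots,\ket{N-1}$, with $N\ge8$. The projector onto these levels is $P$. All operations act on the full oscillator space. With $D(\beta)=\exp(\beta\hat a^\dagger-\beta^*\hat a)$, the rotation by an angle $\theta$ about the point $\beta$ is
\begin{equation}
R_\theta(\beta)=D(\beta)\,e^{i\theta\hat n}D^\dagger(\beta).
\end{equation}
The displaced parity is $\Pi_\alpha=R_\pi(\alpha)$, and the Wigner function is $W(\alpha)=2\Tr[\rho\,\Pi_\alpha]\in[-2,2]$. We abbreviate $d\beta\equiv d^2\beta/\pi$, so that the disk $|\beta|^2\le A$ has measure $A$. In this convention, every Hilbert--Schmidt operator $O$ obeys~\cite{Cahill1969}
\begin{equation}
\int d\alpha\,\bigl|\Tr[O\,\Pi_\alpha]\bigr|^2=\tfrac14\Tr[O^\dagger O].
\label{eq:moyal}
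\end{equation}

The readout is that of Ref.~\cite{Santos2026}. The $k$-th of $M$ qubits couples to the mode through $\chi_k\hat n\ket{1_k}\!\bra{1_k}$ for a time $t_{\rm int}$, with $\chi_kt_{\rm int}=2^{k}\pi/K$ and $K=2^M$. A register prepared in the uniform superposition then evolves, for $n$ photons, into
\begin{equation}
\ket*{\psi^{(n)}}=\frac1{\sqrt K}\sum_{x=0}^{K-1}e^{-2\pi inx/K}\ket x .
\label{eq:register}
\end{equation}
Measuring in this Fourier basis returns $y=n\bmod K$. If the field is first displaced by $D(-\beta)$, the outcome distribution is
\begin{equation}
p(y|\beta)=\sum_{n\equiv y\;({\rm mod}\,K)}\bra nD^\dagger(\beta)\rho D(\beta)\ket n .
\label{eq:readout}
\end{equation}
The largest controlled phase is $\chi_Mt_{\rm int}=\pi$ for every $M$, the same as in a parity measurement. Unlike Ref.~\cite{Santos2026}, we do not require $K$ to exceed the displaced photon numbers.

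A tomography protocol measures $S$ copies and outputs a function $\widehat W$ on the whole plane. We use two accuracy criteria, each imposed for all states $\rho$ above. The \emph{pointwise} criterion,
\begin{equation}
\EE\bigl[\widehat W(\alpha)-W(\alpha)\bigr]^2\le\varepsilon^2\quad\text{for every }\alpha,
\label{eq:pointwise}
\end{equation}
is the error bar of Ref.~\cite{Santos2026}, demanded everywhere from one data set. The \emph{uniform} criterion,
\begin{equation}
\Pr\Bigl[\sup_\alpha\bigl|\widehat W(\alpha)-W(\alpha)\bigr|\le\varepsilon\Bigr]\ge1-\delta,
\label{eq:uniform}
\end{equation}
certifies the entire plot at once. Throughout, $4e^{-N}\le\varepsilon\le1/64$ and $0<\delta\le1/4$. A still smaller $\varepsilon$ is reached by enlarging $N$ to $\lceil\ln(4/\varepsilon)\rceil$. The letter $C$ denotes positive absolute constants, which may differ between occurrences, and
\begin{equation}
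V=\frac{N^2}{\min\{K,N\}} .
\label{eq:V}
\end{equation}

\section{Protocol}\label{sec:protocol}

For the angles $\theta_j=2\pi j/K$, the phase $e^{i\theta_jn}$ depends only on $n\bmod K$. Equation~\eqref{eq:readout} therefore gives
\begin{equation}
\sum_yp(y|\beta)\,e^{i\theta_jy}=\Tr[\rho R_{\theta_j}(\beta)] .
\label{eq:moments}
\end{equation}
The parity sum is the case $j=K/2$. To use the other angles, let
\begin{equation}
\zeta=\cot\frac\theta2,\qquad c_\zeta=\frac{2}{\zeta(\zeta-i)} .
\label{eq:zeta}
\end{equation}
As shown in Appendix~\ref{ap:gaussian}, for every $\theta\in[\pi/2,\pi)$,
\begin{equation}
W(\alpha)=2c_\zeta\int d\beta\;e^{-2i|\beta-\alpha|^2/\zeta}\,\Tr[\rho R_\theta(\beta)] .
\label{eq:fresnel}
\end{equation}
This Fresnel transform is the Cahill--Glauber relation between differently ordered quasiprobabilities~\cite{Cahill1969}, continued to an imaginary ordering parameter. Its kernel has constant modulus, so a shot taken at any $\beta$ contributes to every $\alpha$.

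The protocol draws $\beta$ uniformly from the disk
\begin{equation}
\mathcal D=\{\beta:|\beta|^2\le A\},\qquad A=6N,
\end{equation}
applies $D(-\beta)$, and records the QPE outcome $y$. Repeating this independently on $S$ copies produces pairs $(\beta_r,y_r)$. For $M\ge2$, we retain the integers $j$ with $K/4\le j\le K/3$. There are $J=\lfloor K/12\rfloor+1$ of them, and they satisfy $\zeta_j=\cot(\theta_j/2)\in[1/\sqrt3,1]$ and $|c_{\zeta_j}|\le3$. Averaging Eq.~\eqref{eq:fresnel} over these angles leads to the single-shot estimator
\begin{equation}
f_\alpha(\beta,y)=\frac{2A}{J}\,{\rm Re}\sum_jc_{\zeta_j}\,e^{i\theta_jy-2i|\beta-\alpha|^2/\zeta_j}.
\label{eq:single}
\end{equation}
The reconstruction is
\begin{equation}
\widehat W(\alpha)=\frac1S\sum_{r=1}^Sf_\alpha(\beta_r,y_r)\qquad(\alpha\in\mathcal D),
\label{eq:estimator}
\end{equation}
and $\widehat W(\alpha)=0$ outside $\mathcal D$. It involves no matrix inversion or optimization. For $M=1$, Eq.~\eqref{eq:single} is replaced by ordinary band-limited interpolation of the parities, Eq.~\eqref{eq:single_parity}.

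\section{Wigner tomography}\label{sec:tomography}

The only systematic error comes from the finite phase-space window. Appendix~\ref{ap:gaussian} shows that
\begin{equation}
\bigl|\EE\,\widehat W(\alpha)-W(\alpha)\bigr|\le2e^{-N}\le\varepsilon/2
\label{eq:bias}
\end{equation}
for all $\alpha$. The statistical error is governed by our main technical result, derived in Appendix~\ref{ap:variance}: for every $M\ge1$, every $\rho$, and every $\alpha\in\mathcal D$,
\begin{equation}
\EE\,f_\alpha^2\le C\left(\frac{N^2}{2^M}+N\right).
\label{eq:variance}
\end{equation}

The two terms have a simple origin. A single angle gives an estimator of magnitude of order $N$, hence a variance of order $N^2$. If the $J$ terms of Eq.~\eqref{eq:single} were uncorrelated, their average would have variance of order $N^2/J$. They are all functions of the same outcome, however, and angles closer than about $1/N$ cannot be distinguished on a state with of order $N$ photons. The difficulty is to control these correlations for every state, including those whose displaced photon distributions are sharply peaked. We do so by proving an inequality of large-sieve type for phase-space rotations, Eq.~\eqref{eq:sieve}.

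Equations~\eqref{eq:bias} and~\eqref{eq:variance} bound the mean-square error by $CV/S+\varepsilon^2/4$. Thus the pointwise criterion holds whenever
\begin{equation}
S\ge C\,\frac{V}{\varepsilon^2}.
\label{eq:upper_pointwise}
\end{equation}
Appendix~\ref{ap:uniform} shows that the same estimator meets the uniform criterion whenever
\begin{equation}
S\ge C\,\frac{V}{\varepsilon^2}\ln\frac N\delta .
\label{eq:upper_uniform}
\end{equation}

The uniform guarantee extends to states without a strict cutoff. Suppose that $\Tr[\rho(1-P)]\le\mu<1$. The normalized projection of $\rho$ has squared fidelity at least $1-\mu$ with $\rho$. The two Wigner functions then differ by at most $4\sqrt\mu$, and the distributions of the two measurement records by at most $\sqrt{S\mu}$ in total variation. Hence Eq.~\eqref{eq:uniform} holds with $\varepsilon+4\sqrt\mu$ and $\delta+\sqrt{S\mu}$ in place of $\varepsilon$ and $\delta$. For coherent and Schr\"odinger-cat states, $\mu$ is exponentially small in $N$ once $N$ is a sufficiently large multiple of the mean photon number.

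\section{Optimality of the readout}\label{sec:optimality}

We now compare the protocol with every procedure that measures the copies one at a time, each through a positive operator-valued measure (POVM) with at most $K$ outcomes. The POVMs are otherwise arbitrary and may depend on random numbers. The procedure is \emph{adaptive} if they may also depend on earlier outcomes. This class includes universal control of the field and repeated nondestructive interrogation of one copy, provided that each copy yields at most $\log_2K$ bits in total. Unrestricted single-copy measurements correspond to $K=\infty$, for which $V=N$.

Appendix~\ref{ap:lower} proves that any such procedure, adaptive or not, needs
\begin{equation}
S\ge\frac{V}{8192\,\varepsilon^2}
\label{eq:lower_pointwise}
\end{equation}
to meet the pointwise criterion. Together with Eq.~\eqref{eq:upper_pointwise}, this establishes Eq.~\eqref{eq:headline}. For the uniform criterion, it needs
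\begin{equation}
S\ge\frac{V}{C\varepsilon^2}\times
\begin{cases}
\ln(N/\delta)&\text{if nonadaptive},\\
\ln(1/\delta)&\text{if adaptive}.
\end{cases}
\label{eq:lower_uniform}
\end{equation}
Equation~\eqref{eq:upper_uniform} is therefore optimal among nonadaptive procedures, and among all adaptive ones when $\delta\le1/N$. For larger $\delta$, our bounds leave a gap of at most a factor of order $\ln N$ in the adaptive case.

These bounds settle the comparison with parity readout. A reconstruction that depends on $y$ only through $(-1)^y$, such as that of Ref.~\cite{Santos2026}, is a two-outcome procedure whatever the size of its register. It needs of order $N^2/\varepsilon^2$ copies for any choice of grid, shot allocation, and post-processing. The same circuit with $M=\lceil\log_2N\rceil$ and Eq.~\eqref{eq:estimator} needs of order $N/\varepsilon^2$, and no single-copy measurement improves on this scaling. The advantage concerns the whole function. If only one prescribed value $W(\alpha)$ is wanted, $4/\varepsilon^2$ parity shots at that point suffice.

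\section{Register noise}\label{sec:noise}

Since a larger register makes more errors, it is important to check that the gain survives them. Suppose that the state in Eq.~\eqref{eq:register} is decoded by an arbitrary fixed noisy procedure acting on the register alone, which returns $y$ with probability $\Gamma(y|n\bmod K)$. This covers qubit dephasing, a faulty Fourier transform, and correlated readout errors.

Following the idea of robust shadows and readout twirling~\cite{ChenFlammia2021,vandenBerg2022}, we symmetrize this noise. Single-qubit phase gates shift the encoded number from $n$ to $n+s$, with $s$ uniform modulo $K$, and $s$ is subtracted from the outcome. The record is then $n+\Delta$ modulo $K$, where the error $\Delta$ is independent of $n$ and $\beta$. The contrasts $\lambda_j=\EE\,e^{i\theta_j\Delta}$ can be calibrated on the vacuum, and we take them as known. For $M\ge2$, we replace $c_{\zeta_j}$ by $c_{\zeta_j}/\lambda_j$ in Eq.~\eqref{eq:single}. As shown in Appendix~\ref{ap:noise}, Eqs.~\eqref{eq:upper_pointwise} and~\eqref{eq:upper_uniform} then hold with
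\begin{equation}
V\longrightarrow V/\lambda^2,\qquad\lambda=\min_j|\lambda_j|>0,
\label{eq:noisy}
\end{equation}
where the minimum runs over the retained angles.

If the whole register is read correctly with average probability $F>1/2$, then $\lambda\ge2F-1$, and the overhead does not depend on $N$ or $M$. If instead each qubit independently suffers a phase flip with probability $p<1/2$ before an ideal decoding, then $\lambda\ge(1-2p)^M$. For $2^M\le N$, each added qubit then divides the resulting upper bound by $2(1-2p)^2$, which exceeds one for $p\le0.14$.

\section{Conclusion}\label{sec:conclusion}

We have determined, up to constants, the number of copies needed for Wigner tomography when each copy yields $M$ bits, and shown that a random displacement followed by QPE attains it. The cost falls as $2^{-M}$ from the parity value $N^2/\varepsilon^2$ to the single-copy limit $N/\varepsilon^2$. The upper bounds use only Eq.~\eqref{eq:readout}, so they apply equally to detectors that read the photon number bit by bit with one ancilla~\cite{Curtis2021,Dassonneville2020}.

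The bounds are worst-case statements, and prior knowledge of the state can reduce the cost. Joint measurements on several copies lie outside the comparison. We have not optimized the constants or performed simulations, so we do not identify the cutoff at which the advantage first appears in practice. We have also assumed that the dispersive model remains valid for displacements up to $\sqrt{6N}$ and that no photons are lost during the interaction. Including such loss, and deciding whether adaptivity removes the factor $\ln N$ from the uniform criterion, remain open.

\appendix

\section{Gaussian averages of rotations and bias of the estimator}\label{ap:gaussian}

\subsection{Gaussian average}

Let $w=1-e^{i\theta}$ and ${\rm Re}\,z>0$. We claim that
\begin{equation}
\int d\beta\,e^{-z|\beta|^2}R_\theta(\beta)=\frac{t^{\hat n}}{z+w},\qquad t=1-\frac{zw}{z+w},
\label{eq:gauss}
\end{equation}
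and that $|t|\le1$. The left-hand side is bounded. By rotational symmetry, it is diagonal in the Fock basis, with entries $d_m$. For a coherent state, $\bra\gamma R_\theta(\beta)\ket\gamma=e^{-w|\gamma-\beta|^2}$, so
\begin{align}
e^{-|\gamma|^2}\sum_md_m\frac{|\gamma|^{2m}}{m!}
&=\int d\beta\,e^{-z|\beta|^2-w|\gamma-\beta|^2}\nonumber\\
&=\frac{e^{-(1-t)|\gamma|^2}}{z+w}.
\end{align}
Comparing coefficients gives $d_m=t^m/(z+w)$, and boundedness forces $|t|\le1$.

\subsection{Decay at large displacement}

The thermal state $\tau=2^{-(\hat n+1)}$ satisfies $P\le2^N\tau$ and has Wigner function $\frac23e^{-2|\alpha|^2/3}$. The polarized form of Eq.~\eqref{eq:moyal} gives $\Tr[\tau D(\xi)\tau D^\dagger(\xi)]=\frac13e^{-|\xi|^2/3}$. Bounding the operator norm by the Hilbert--Schmidt norm, we obtain
\begin{equation}
\|PD(\xi)P\|\le2^Ne^{-|\xi|^2/6}.
\label{eq:tailD}
\end{equation}
Up to a phase, $R_\theta(\beta)=D(w\beta)e^{i\theta\hat n}$. Since $|w|^2\ge2$ for $\theta\in[\pi/2,\pi]$,
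\begin{equation}
\bigl|\Tr[\rho R_\theta(\beta)]\bigr|\le2^Ne^{-|\beta|^2/3}.
\label{eq:tailR}
\end{equation}

\subsection{Fresnel representation and bias}

In terms of Eq.~\eqref{eq:zeta}, $e^{i\theta}=(\zeta+i)/(\zeta-i)$ and $w=-2i/(\zeta-i)$. For $z=2i/\zeta$, one finds $z+w=c_\zeta$ and $zw=2c_\zeta$, so $t=-1$. Now conjugate Eq.~\eqref{eq:gauss} by $D(\alpha)$, take its expectation in $\rho$, and set $z=\eta+2i/\zeta$ with $\eta\downarrow0$. The left-hand side converges by Eq.~\eqref{eq:tailR} and dominated convergence. On the right, $t^{\hat n}\to(-1)^{\hat n}$ strongly because $|t|\le1$. This proves Eq.~\eqref{eq:fresnel}.

For $\alpha\in\mathcal D$, Eq.~\eqref{eq:moments} shows that $\EE f_\alpha$ is the average over $j$ of the real part of Eq.~\eqref{eq:fresnel}, with the integral restricted to $\mathcal D$. The omitted part is at most
\begin{equation}
6\int_{|\beta|^2>6N}\!d\beta\,2^Ne^{-|\beta|^2/3}=18\left(\frac2{e^2}\right)^N\le2e^{-N},
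\end{equation}
where we used $N\ge8$. For $\alpha\notin\mathcal D$, Eq.~\eqref{eq:tailR} at $\theta=\pi$ gives $|W(\alpha)|\le2(2/e^2)^N\le2e^{-N}$. This proves Eq.~\eqref{eq:bias} for $M\ge2$.

\subsection{One-qubit register}

For $M=1$, we set
\begin{align}
f_\alpha(\beta,y)&=2A\,(-1)^y\,k(\alpha-\beta),\label{eq:single_parity}\\
k(\gamma)&=\int_{|\xi|^2\le2A}d\xi\;e^{\gamma\xi^*-\gamma^*\xi}.\nonumber
\end{align}
Then $|k|\le2A$ and, by Plancherel's theorem, $\int d\gamma\,k^2=2A$. Thus $|f_\alpha|\le4A^2$ and $\EE f_\alpha^2\le8A^2$, which is Eq.~\eqref{eq:variance} in this case.

The mean is $\int_{\mathcal D}d\beta\,k(\alpha-\beta)W(\beta)$. Extending this integral to the plane changes it by at most $12A(2/e^2)^N$ if one uses Eq.~\eqref{eq:tailR}, and by at most $6A\,2^Ne^{-4N}$ if one uses Eq.~\eqref{eq:tailD} directly with $\xi=2\beta$. We use the latter bound. The extended integral equals the Fourier representation $W(\alpha)=\int d\xi\,e^{\alpha\xi^*-\alpha^*\xi}\Tr[\rho D(\xi)]$ restricted to $|\xi|^2\le2A$. By Eq.~\eqref{eq:tailD}, this restriction costs at most $6(2/e^2)^N$. The two errors sum to less than $2e^{-N}$, so Eq.~\eqref{eq:bias} holds again.

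\section{Variance of the estimator}\label{ap:variance}

For $\zeta\in I=[1/3,2]$ and $\theta=2\,{\rm arccot}\,\zeta$, define
\begin{equation}
X_\zeta(\beta)=c_\zeta\,e^{-2i|\beta|^2/\zeta}R_\theta(\beta).
\end{equation}
Let $K\ge4$ and $B\ge1$, and let the points $\zeta_j\in[1/2,1]$ be separated by at least $1/K$. We prove that, for all complex $a_j$, the operator $X(\beta)=\sum_ja_jX_{\zeta_j}(\beta)$ satisfies
\begin{equation}
\int_{|\beta|^2\le B}\!d\beta\,X^\dagger(\beta)X(\beta)\le C\,(K+B+\hat n)\sum_j|a_j|^2 .
\label{eq:sieve}
\end{equation}
The left-hand side commutes with $\hat n$ by rotational symmetry, so it suffices to consider a Fock state $\ket m$. We first treat a continuum of angles, and then pass to discrete angles by Gallagher's method for the large sieve~\cite{Gallagher1967}.

\subsection{Continuum of angles}

Let $b$ be smooth with support in the interior of $I$. We show that
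\begin{equation}
Q\equiv\int d\beta\,\Bigl\|\int d\zeta\,b(\zeta)X_\zeta(\beta)\ket m\Bigr\|^2\le C\|b\|_2^2,
\label{eq:bessel}
\end{equation}
with $C$ independent of $m$. Insert the weight $e^{-\eta|\beta|^2}$ and call the result $Q_\eta$. By monotone convergence, $Q_\eta\to Q$ as $\eta\downarrow0$.

The product $X^\dagger_{\zeta'}X_\zeta$ is proportional to $R_{\theta-\theta'}(\beta)$, so Eq.~\eqref{eq:gauss} applies with $z=\eta+z_0$. Writing $x=\zeta'-\zeta$ and $G=(\zeta-i)(\zeta'+i)=\zeta\zeta'+1-ix$, we have
\begin{equation}
z_0=\frac{2ix}{\zeta\zeta'},\qquad w=-\frac{2ix}G,\qquad c_\zeta c_{\zeta'}^*=\frac4{\zeta\zeta'G}.
\end{equation}
It follows that
\begin{align}
z_0+w&=ixg,\qquad g=\tfrac12(1-ix)\,c_\zeta c^*_{\zeta'},\\
t_0&\equiv1-\frac{z_0w}{z_0+w}=\frac{1+ix}{1-ix}.
\end{align}
Therefore $Q_\eta=\iint d\zeta\,d\zeta'\,b(\zeta)b^*(\zeta')\,\mathcal K_\eta$, where
\begin{align}
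\mathcal K_\eta&=\frac2{1-ix}\,\frac{g\,t_\eta^m}{\eta+ixg},\\
t_\eta&=t_0-\frac{\eta\,w^2}{ixg\,(\eta+ixg)} .
\end{align}

On $I^2$, the function $g$ is smooth and bounded away from zero. Its diagonal value $g_0=g(\zeta,\zeta)$ is positive, and $|g-g_0|\le C|x|$. Since ${\rm Re}(ixg)={\rm Re}\,w\ge0$, we also have $|\eta+ixg|\ge(\eta+|x|)/C$. Together with $|w|\le C|x|$ and $|t_\eta|,|t_0|\le1$, this yields
\begin{align}
|t_\eta^m-t_0^m|&\le\frac{Cm\,\eta|x|}{\eta+|x|},\\
\left|\frac g{\eta+ixg}-\frac{g_0}{\eta+ixg_0}\right|&\le\frac{C\eta|x|}{(\eta+|x|)^2}.
\end{align}
Replacing $t_\eta$ by $t_0$ and $g$ by $g_0$ thus changes $Q_\eta$ by $O[(m+1)\eta\ln(1/\eta)]$, which vanishes as $\eta\downarrow0$ at fixed $m$ and $b$.

The remaining kernel is $2t_0^m/[(1-ix)(\eta/g_0+ix)]$. We integrate over $x$ at fixed $\zeta$ and use $1/(0^++ix)=\pi\delta(x)+{\rm p.v.}\,1/(ix)$. The convergence is bounded in $\zeta$ because $b$ is smooth. With $\nu=2m+1$, we obtain
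\begin{align}
Q={}&2\pi\|b\|_2^2\nonumber\\
&+2\int d\zeta\,b(\zeta)\;{\rm p.v.}\!\int dx\,b^*(\zeta+x)\frac{e^{i\nu\arctan x}}{ix\sqrt{1+x^2}} .
\label{eq:Qexact}
\end{align}
The inner integral is a convolution whose kernel has Fourier transform $2h_\nu(s)$, with
\begin{equation}
h_\nu(s)=\int_0^\infty dx\,\frac{\sin(\nu\arctan x-sx)}{x\sqrt{1+x^2}} .
\end{equation}
By Plancherel's theorem, Eq.~\eqref{eq:bessel} follows once $h_\nu(s)$ is bounded uniformly in $\nu\ge1$ and $s\in\mathbb R$.

\subsection{Bound on the oscillatory integral}

We use a standard dyadic decomposition. Van der Corput's lemma (Ref.~\cite{Stein1993}, Chap.~VIII, Sec.~1.2) states that, if $\phi$ is real and $|\phi''|\ge\Lambda$ on $[x_1,x_2]$, then
\begin{equation}
\left|\int_{x_1}^{x_2}e^{i\phi}\psi\,dx\right|\le\frac C{\sqrt\Lambda}\left(|\psi(x_2)|+\int_{x_1}^{x_2}|\psi'|\,dx\right).
\end{equation}

The range $x\ge1$ contributes at most $1$ to $|h_\nu|$. On $(0,1]$, dropping the factor $(1+x^2)^{-1/2}$ costs at most $1/4$. On $(0,x_0]$, with $x_0=\nu^{-1/3}$, replacing $\arctan x$ by $x$ costs at most $\int_0^{x_0}dx\,\nu x^2/3=1/9$. What remains there is a sine integral, of modulus less than $2$.

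Finally, cover $[x_0,1]$ by the intervals $[d,\min\{2d,1\}]$ with $d=2^lx_0$ and $l\ge0$. On each of them, the phase $\phi=\nu\arctan x-sx$ obeys $|\phi''|=2\nu x/(1+x^2)^2\ge\nu d/2$. The lemma with $\psi=1/x$ bounds the contribution by $C(\nu d^3)^{-1/2}=C\,2^{-3l/2}$. These terms are summable, so $|h_\nu(s)|\le C$ and Eq.~\eqref{eq:bessel} is proved.

\subsection{Discrete angles}

Let $\Phi(\beta)$ be a vector-valued function on $|\beta|^2\le B$, with finite norm $\|\Phi\|^2=\int d\beta\,\|\Phi(\beta)\|^2$, and set
\begin{equation}
u(\zeta)=\int_{|\beta|^2\le B}d\beta\,\bra{\Phi(\beta)}X_\zeta(\beta)\ket m .
\label{eq:u}
\end{equation}
Equation~\eqref{eq:bessel} and the Cauchy--Schwarz inequality give $|\int bu\,d\zeta|\le C\|b\|_2\|\Phi\|$. The admissible $b$ are dense in $L^2(I)$, so
\begin{equation}
\|u\|_{L^2(I)}\le C\|\Phi\| .
\label{eq:unorm}
\end{equation}

To bound $u'$, let $\hat n_\beta=(\hat a^\dagger-\beta^*)(\hat a-\beta)$. Then
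\begin{align}
\partial_\zeta X_\zeta(\beta)={}&X_\zeta(\beta)\left[\frac{\partial_\zeta c_\zeta}{c_\zeta}+\frac{2i|\beta|^2}{\zeta^2}-\frac{2i\,\hat n_\beta}{1+\zeta^2}\right],\\
\hat n_\beta\ket m={}&(m+|\beta|^2)\ket m-\beta\sqrt{m+1}\ket{m+1}\nonumber\\
&-\beta^*\sqrt m\ket{m-1}.
\end{align}
Hence $u'$ is a sum of five terms, each a bounded function of $\zeta$ times an integral of the form~\eqref{eq:u}. In each integral, the Fock state is $\ket m$ or $\ket{m\pm1}$, and $\Phi$ is multiplied by a scalar function of $\beta$ of modulus at most $2(B+m)$. The constant in Eq.~\eqref{eq:unorm} does not depend on the Fock state, so
\begin{equation}
\|u'\|_{L^2(I)}\le C(B+m)\|\Phi\| .
\label{eq:uprime}
\end{equation}

The intervals $I_j$ of length $1/K$ centered at $\zeta_j$ lie in $I$ and do not overlap. For $\zeta\in I_j$, we have $|u(\zeta_j)|^2\le|u(\zeta)|^2+2\int_{I_j}|uu'|$. Averaging over $\zeta\in I_j$ and summing over $j$ gives
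\begin{align}
\sum_j|u(\zeta_j)|^2&\le K\|u\|^2_{L^2(I)}+2\|u\|_{L^2(I)}\|u'\|_{L^2(I)}\nonumber\\
&\le C(K+B+m)\|\Phi\|^2 .
\end{align}
Now choose $\Phi(\beta)=X(\beta)\ket m$, for which $\|\Phi\|^2=\sum_ja_ju(\zeta_j)$. The Cauchy--Schwarz inequality yields $\|\Phi\|^2\le C(K+B+m)\sum_j|a_j|^2$, which is Eq.~\eqref{eq:sieve}.

\subsection{Application to the QPE outcome}

Let $M\ge2$. The points $\zeta_j=\cot(\pi j/K)$ of Sec.~\ref{sec:protocol} are separated by at least $\pi/K$, so Eq.~\eqref{eq:sieve} applies. Take $a_j=1$ and $\rho_\alpha=D^\dagger(\alpha)\rho D(\alpha)$. The sum in Eq.~\eqref{eq:single} is $K$-periodic in $y$. Replacing $y$ by $D(\beta)\hat nD^\dagger(\beta)$ turns it into $D(\alpha)X(\beta-\alpha)D^\dagger(\alpha)$. By Eq.~\eqref{eq:readout}, its mean squared modulus at fixed $\beta$ is therefore $\Tr[\rho_\alpha X^\dagger(\gamma)X(\gamma)]$, with $\gamma=\beta-\alpha$.

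For $\alpha,\beta\in\mathcal D$, we have $|\gamma|^2\le4A$ and $\Tr[\rho_\alpha\hat n]\le2N+2A$. Since the density of $\beta$ is $1/A$,
\begin{align}
\EE f_\alpha^2&\le\frac{4A}{J^2}\int_{|\gamma|^2\le4A}d\gamma\,\Tr[\rho_\alpha X^\dagger(\gamma)X(\gamma)]\nonumber\\
&\le C\,\frac AJ\,(K+6A+2N).
\label{eq:second}
\end{align}
Substituting $A=6N$ and $J\ge K/12$ proves Eq.~\eqref{eq:variance}.

\section{Largest error over phase space}\label{ap:uniform}

Outside $\mathcal D$, the error is covered by Eq.~\eqref{eq:bias}. Inside, it remains to show that
\begin{equation}
Z(\alpha)=\frac1S\sum_rf_\alpha(\beta_r,y_r)-\EE f_\alpha
\end{equation}
has modulus at most $\varepsilon/2$. We use the Bernstein and bounded-difference inequalities~\cite{Boucheron2013}.

For every $M$, both $|f_\alpha|$ and $\EE f_\alpha^2$ are at most $CV$. Bernstein's inequality gives
\begin{equation}
\Pr\bigl[|Z(\alpha)|>\varepsilon/4\bigr]\le2\exp\!\left(-\frac{S\varepsilon^2}{CV}\right).
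\end{equation}
Choose at most $CN^9$ points of $\mathcal D$ such that every point of $\mathcal D$ is within $N^{-4}$ of one of them. Under Eq.~\eqref{eq:upper_uniform}, a union bound gives $|Z|\le\varepsilon/4$ on this net with probability at least $1-\delta/2$.

To pass between net points, extend the formula for $Z$ to the square circumscribing $\mathcal D$. On this square, the $\alpha$ derivatives of Eqs.~\eqref{eq:single} and~\eqref{eq:single_parity} up to third order are at most $CN^{7/2}$. Each shot thus has norm at most $CN^4$ in the Sobolev space $H^3$ of the square. This is a Hilbert space, so independence gives $\EE\|Z\|_{H^3}\le CN^4/\sqrt S$. Changing one shot changes $\|Z\|_{H^3}$ by at most $CN^4/S$. By the bounded-difference inequality,
\begin{equation}
\|Z\|_{H^3}\le CN^4\sqrt{\ln(2/\delta)/S}
\end{equation}
with probability at least $1-\delta/2$. The Sobolev embedding on unit squares gives $\sup|\nabla Z|\le C\|Z\|_{H^3}$. Over a distance $N^{-4}$, the function $Z$ therefore varies by at most $C\sqrt{\ln(2/\delta)/S}\le\varepsilon/4$. This proves Eq.~\eqref{eq:upper_uniform}.

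\section{Lower bounds}\label{ap:lower}

The argument adapts the perturbations of the maximally mixed state used for single-copy lower bounds in finite dimension~\cite{Lowe2022,Acharya2025,ChenCotler2021,ChenGongYe2024}. Truncated displaced parities take the place of Pauli operators, and Eq.~\eqref{eq:moyal} that of their orthogonality.

\subsection{States with a hidden Wigner peak}

Define the traceless Hermitian operators
\begin{equation}
T_\alpha=P\,\Pi_\alpha P-\frac{\Tr[P\,\Pi_\alpha]}N\,P,
\end{equation}
which satisfy $\|T_\alpha\|\le2$ and $\Tr T_\alpha^2\le N$. We have $\Pi_\alpha=D(2\alpha)(-1)^{\hat n}$, and the state $D(2\alpha)\ket m$ has mean photon number $m+4|\alpha|^2$. Markov's inequality then gives
\begin{equation}
\Tr[(P\,\Pi_\alpha)^2]=\sum_{m<N}\|PD(2\alpha)\ket m\|^2\ge\frac N2-4|\alpha|^2 .
\end{equation}
Let $\Omega$ be the set where $|\alpha|^2\le N/16$ and $(\Tr[P\,\Pi_\alpha])^2\le N^2/8$. By Eq.~\eqref{eq:moyal}, the second condition fails on a set of measure at most $2/N$. Thus $\Omega$ has measure at least $N/16-2/N\ge N/32$, and $\Tr T_\alpha^2\ge N/8$ on $\Omega$.

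For $\alpha\in\Omega$, consider
\begin{equation}
\sigma_*=\frac PN,\qquad\sigma_\alpha=\frac{P+16\varepsilon\,T_\alpha}N .
\end{equation}
These are states, and $\sigma_\alpha\ge\sigma_*/2$, because $\varepsilon\le1/64$. Their Wigner functions obey
\begin{equation}
W_{\sigma_\alpha}(\gamma)-W_{\sigma_*}(\gamma)=\frac{32\varepsilon}N\Tr[T_\alpha T_\gamma],
\label{eq:gap}
\end{equation}
which is at least $4\varepsilon$ at $\gamma=\alpha$.

\subsection{Information in one copy}

Let $\{E_y\}$ be a POVM with at most $K$ outcomes, compressed to the range of $P$, and discard its zero elements. Its outcome distributions $p_*$ and $p_\alpha$ in the two states satisfy
\begin{equation}
\chi_\alpha^2\equiv\sum_y\frac{[p_\alpha(y)-p_*(y)]^2}{p_*(y)}=\frac{256\varepsilon^2}N\sum_y\frac{(\Tr[E_yT_\alpha])^2}{\Tr E_y}.
\end{equation}
Here $\Tr[E_yT_\alpha]=\Tr[E_y^\circ\Pi_\alpha]$, where $E_y^\circ=E_y-(\Tr E_y)P/N$ has Hilbert--Schmidt norm at most that of $E_y$. Write $\langle\cdot\rangle_\Omega$ for the uniform average over $\alpha\in\Omega$. Equation~\eqref{eq:moyal} gives $\langle(\Tr[E_yT_\alpha])^2\rangle_\Omega\le8\Tr[E_y^2]/N$. Since $\Tr[E_y^2]/\Tr E_y\le\min\{1,\Tr E_y\}$ and $\sum_y\Tr E_y=N$,
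\begin{equation}
\langle\chi_\alpha^2\rangle_\Omega\le\frac{2048\,\varepsilon^2\min\{K,N\}}{N^2}=\frac{2048\,\varepsilon^2}V .
\label{eq:chi}
\end{equation}
For continuous outcomes, the same calculation applies to the density of the POVM with respect to its trace measure, and gives $V=N$. The Kullback--Leibler divergences obey $\KL(p_\alpha\|p_*)\le\chi_\alpha^2$ and, because $p_\alpha\ge p_*/2$, also $\KL(p_*\|p_\alpha)\le2\chi_\alpha^2$.

\subsection{Adaptive procedures}

Let $\mathbb P_*$ and $\mathbb P_\alpha$ be the distributions of the full record, including the random settings. The chain rule writes $\KL(\mathbb P_*\|\mathbb P_\alpha)$ as a sum of $S$ single-copy divergences, each averaged over histories drawn from $\mathbb P_*$. That distribution does not depend on $\alpha$, so Eq.~\eqref{eq:chi} can be applied at each history:
\begin{equation}
\bigl\langle\KL(\mathbb P_*\|\mathbb P_\alpha)\bigr\rangle_\Omega\le4096\,S\varepsilon^2/V .
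\label{eq:chain}
\end{equation}

Fix $\alpha\in\Omega$ and consider the event $\widehat W(\alpha)\ge W_{\sigma_*}(\alpha)+2\varepsilon$. Under the pointwise criterion, Eq.~\eqref{eq:gap} and Chebyshev's inequality show that it has probability at most $1/4$ in $\sigma_*$ and at least $3/4$ in $\sigma_\alpha$. By data processing, $\KL(\mathbb P_*\|\mathbb P_\alpha)\ge\frac12\ln3>\frac12$. Comparison with Eq.~\eqref{eq:chain} proves Eq.~\eqref{eq:lower_pointwise}.

Under the uniform criterion, the two probabilities are at most $\delta$ and at least $1-\delta$. The divergence is then at least $(1-2\delta)\ln[(1-\delta)/\delta]\ge\frac14\ln(1/\delta)$, which proves the adaptive case of Eq.~\eqref{eq:lower_uniform}.

\subsection{Nonadaptive procedures}

If the settings do not depend on the outcomes, the chain rule can also be used in the opposite direction:
\begin{equation}
\bigl\langle\KL(\mathbb P_\alpha\|\mathbb P_*)\bigr\rangle_\Omega\le2048\,S\varepsilon^2/V .
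\label{eq:chain2}
\end{equation}
Call $\alpha\in\Omega$ compatible with an output $\widehat W$ if $\sup|\widehat W-W_{\sigma_\alpha}|\le\varepsilon$. If $\alpha$ and $\gamma$ are both compatible, then $W_{\sigma_\alpha}(\gamma)\ge W_{\sigma_\gamma}(\gamma)-2\varepsilon$, and Eq.~\eqref{eq:gap} implies
\begin{equation}
\Tr[T_\gamma\Pi_\alpha]=\Tr[T_\gamma T_\alpha]\ge N/16 .
\end{equation}
For fixed $\gamma$, Eq.~\eqref{eq:moyal} confines such $\alpha$ to a set of measure at most $64/N$. Any output is therefore compatible with at most a fraction $2048/N^2$ of $\Omega$.

Draw $\alpha$ uniformly from $\Omega$. It is compatible with the output with probability at least $3/4$ when the record is drawn from $\mathbb P_\alpha$, and at most $2048/N^2$ when the record is drawn from $\mathbb P_*$. Data processing bounds the left-hand side of Eq.~\eqref{eq:chain2} from below by $\frac34\ln(N^2/2048)-\ln2$. Hence $S\ge V\ln N/(C\varepsilon^2)$ once $N$ exceeds an absolute constant. For smaller $N$, this follows from the adaptive bound. Taking the larger of the two bounds proves the nonadaptive case of Eq.~\eqref{eq:lower_uniform}.

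\section{Reconstruction with a noisy register}\label{ap:noise}

With the random offset, the error in the recorded number has distribution $K^{-1}\sum_s\Gamma(n+s+\Delta|n+s)$, with arguments taken modulo $K$. This does not depend on $n$. The right-hand side of Eq.~\eqref{eq:moments} is thus multiplied by $\lambda_j$, and dividing $c_{\zeta_j}$ by $\lambda_j$ restores the mean of $f_\alpha$.

Conditioned on $\Delta$, the calculation leading to Eq.~\eqref{eq:second} applies with $a_j=e^{i\theta_j\Delta}/\lambda_j$, for which $\sum_j|a_j|^2\le J/\lambda^2$. Hence $\EE f_\alpha^2\le CV/\lambda^2$. The bounds on $f_\alpha$ and its derivatives in Appendix~\ref{ap:uniform} grow by at most $1/\lambda$, and Eq.~\eqref{eq:noisy} follows.

If $\Pr[\Delta=0]=F$, the triangle inequality gives $|\lambda_j|\ge2F-1$. Independent phase flips multiply the element $\ket x\!\bra{x'}$ of the register state by $(1-2p)^{d_H(x,x')}$, where $d_H$ is the Hamming distance. Projecting onto the states of Eq.~\eqref{eq:register} then gives
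\begin{equation}
\lambda_j=\frac1K\sum_{x=0}^{K-1}(1-2p)^{d_H(x,\;x+j\bmod K)}\ge(1-2p)^M .
\end{equation}

\end{document}
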